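\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Only three solutions in sublinear elliptic problems\\
with heterogeneous nonnegative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the number of solutions of the Dirichlet problem for
$$-\Delta u=f(x,u)$$
in a smooth bounded domain of $\R^N$, where $f$ is comparable to $|u|^{q-1}u$, $0<q<1$, and $f(x,u)/u$ decreases with $|u|$. When $f$ is odd, Clark's theorem yields infinitely many solutions accumulating at zero. We prove that oddness cannot be removed. In every domain of dimension $N\ge2$, and for every $q$ close to $1$, there is such an $f$ with exactly three nontrivial solutions, which is the least possible number. Moreover, zero remains an isolated solution under every perturbation of order $o(|u|^q)$. The nonlinearity is obtained by switching on, one after another, nonnegative weights made of thin humps separated by regions of degeneracy.

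\medskip\noindent{\it 2020 Mathematics Subject Classification:} 35J61, 35J25, 35B45, 58E05.

\medskip\noindent{\it Keywords and Phrases.} Sublinear elliptic problems, Clark's theorem, lack of symmetry, degenerate weights, switched systems, exact multiplicity, Fu\v c\'{\i}k spectrum.
\end{abstract}

\section{Introduction}

This paper is concerned with the number of solutions of the sublinear boundary value problem
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}-\Delta u=f(x,u)&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{array}\right.
\end{equation}
where:
\begin{itemize}
\item $\Omega\subset\R^N$ is a bounded domain with smooth boundary;
\item $f:\bar\Omega\times\R\to\R$ is continuous and, for some $q\in(0,1)$ and $C>0$,
\begin{equation}\label{1.2}
C^{-1}|u|^q\le f(x,u)\sgn u\le C|u|^q\qquad\text{for all }(x,u);
\end{equation}
\item $f$ is of class $C^\infty$ for $u\ne0$ and, for some $\gamma<1$,
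\begin{equation}\label{1.3}
0<\partial_uf(x,u)\le\gamma\,\frac{f(x,u)}{u}\qquad\text{for all }x\text{ and }u\neq0.
\end{equation}
\end{itemize}
Solutions are understood in $H^1_0(\Omega)$. By elliptic regularity they belong to $W^{2,p}(\Omega)$ for every $p<\infty$, and so to $C^1(\bar\Omega)$. Condition \eqref{1.3} implies the monotonicity hypothesis of Brezis and Oswald \cite{BO}, so that \eqref{1.1} has exactly one positive and one negative solution. Our aim is to decide whether it must also have infinitely many nodal, that is, sign-changing, solutions.

When $f$ is odd in $u$ the answer is affirmative, by the theorem of Clark \cite{Cl}, 1972. This principle has been developed extensively since the work of Ambrosetti, Brezis and Cerami \cite{ABC} on concave--convex problems. In particular, Wang \cite{Wa01} and Kajikiya \cite{Ka05} showed that oddness and sublinearity near $u=0$ suffice to produce a sequence of nontrivial solutions converging to zero.

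Much less is known without symmetry. Perturbations of an odd problem have been treated by Degiovanni and R\u adulescu \cite{DR} and Hirano \cite{Hi}, among others. Infinitely many solutions also arise from suitable oscillations of $f$, as in Omari and Zanolin \cite{OZ} and Mart\'{\i}nez Aparicio and Torres-Latorre \cite{MT}, but \eqref{1.3} excludes that mechanism. For a general $f$, variational methods give three nontrivial solutions (see Section 2). To the best of our knowledge, it has remained open whether there must be infinitely many, or even a fourth one. The corresponding question for superlinear problems, due to Rabinowitz and Struwe, has its own literature \cite{Wa91,MP,LL} and is not addressed here.

The one-dimensional theory suggests an affirmative answer, because there the solutions are distinguished by their number of zeroes. For the equation
\begin{equation}\label{1.4}
-u''=\lambda u+a(t)|u|^{q-1}u,\qquad 0<q<1,
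\end{equation}
with a weight $a\ge0$ made of humps and intervals of degeneracy, as in Moore and Nehari \cite{MN}, nodal solutions were found by Kajikiya \cite{Ka21} when $\lambda=0$. L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LMZ} obtained infinitely many of them for every $\lambda\in\R$. Our main result shows that the answer is nevertheless negative in all higher dimensions.

\begin{theorem}\label{th1}
Suppose $N\ge2$. Then there exists $q_0=q_0(\Omega)\in(0,1)$ such that, for every $q\in(q_0,1)$, there is a function $f$ satisfying \eqref{1.2} and \eqref{1.3} for which \eqref{1.1} has exactly three nontrivial solutions: one positive, one negative and one nodal.
\end{theorem}

By Proposition \ref{pr2.1}, the number three cannot be lowered. The absence of small solutions is a consequence of the following estimate, which makes it very robust.

\begin{theorem}\label{th2}
For the function $f$ of Theorem \ref{th1} there are $A_0,C_0>0$ with the following property. If $h\in L^\infty(\Omega)$ and $u\in H^1_0(\Omega)$ solves $-\Delta u=f(x,u)+h(x)$ with $\|u\|_\infty\le A_0$, then
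$$\|u\|_\infty^q\le C_0\|h\|_\infty .$$
\end{theorem}

Our construction bears some resemblance to the method of \cite{LMZ}. There, an equation whose weight alternates humps and zones of degeneracy is regarded as a \emph{switched system}. Each regime is analyzed separately, and consecutive regimes are linked through compatibility conditions. Our setting differs in two respects. First, the variable that governs the switching is the amplitude of the solution. Thus we deal with a succession of frozen problems
\begin{equation}\label{1.5}
-\Delta u=\alpha(x)u^+-\beta(x)u^-,\qquad u^\pm:=\max\{\pm u,0\},
\end{equation}
whose weights increase as the amplitude decreases. Second, the humps of $\alpha$ and $\beta$ are thin tubes around sets of codimension two. In the logarithm of the distance to its axis, each of them is followed by a very long zone of degeneracy.

A hump of $\alpha$ prevents $u$ from being positive throughout a neighborhood of it, but it is too thin to act appreciably as a source. The humps of $\beta$ do the same for the opposite sign, and the two families together force $u=0$. The crucial point is that this conclusion survives while a finer family of humps of one sign is being switched on, provided that the other sign is at rest. By letting the two signs take turns, the weights go to infinity without creating any solution.

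Some ingredients are classical. Excluding solutions by a test function adapted to the asymmetry of the nonlinearity goes back to Kazdan and Warner \cite{KW}. Asymmetric problems near a simple higher eigenvalue were studied by Gallou\"et and Kavian \cite{GK}. The negligible effect of obstacles of small capacity is the subject of Rauch and Taylor \cite{RT}.

The paper is distributed as follows. Section 2 recalls the existence of three solutions for a general $f$. Section 3 introduces the humps and analyzes the effect of one of them. Section 4 proves a uniform estimate for the frozen problems with many humps. Section 5 treats the frozen problems with two humps, where the only nodal solution originates. Section 6 links all these regimes and proves Theorems \ref{th1} and \ref{th2}. Section 7 contains two applications and comments on the scope of the results.

\section{The general sublinear problem}

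Results like the next one are well known (see, e.g., \cite{AGP} for concave--convex problems). We include the short proof.

\begin{proposition}\label{pr2.1}
Under \eqref{1.2} and \eqref{1.3}, the problem \eqref{1.1} has exactly one positive solution, exactly one negative solution, and at least one nodal solution. Every nontrivial solution is of one of these types.
\end{proposition}

\begin{proof}
The last assertion follows from the strong maximum principle. Put $F(x,u)=\int_0^uf(x,t)\,dt$ and
$$J(u)=\frac12\int_\Omega|\nabla u|^2-\int_\Omega F(x,u),\qquad u\in H^1_0(\Omega).$$
By \eqref{1.2}, $J$ is coercive and satisfies the Palais--Smale condition. Minimizing after replacing $F(x,u)$ by $F(x,u^+)$, or by $F(x,-u^-)$, gives a positive solution $u_1$ and a negative solution $u_2$. They are unique by \cite{BO}, since $f(x,u)/u$ is strictly decreasing in $|u|$. By Hopf's lemma they are local minimizers of $J$ in $C^1_0(\bar\Omega)$, and hence in $H^1_0(\Omega)$, by \cite{BN}.

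For $0<t<1$ we have
$$\frac{d}{dt}J(tu_i)=t\int_\Omega\Big(\frac{f(x,u_i)}{u_i}-\frac{f(x,tu_i)}{tu_i}\Big)u_i^2<0,$$
so $J(tu_i)<0$ for $0<t\le1$. By \eqref{1.2}, $J<0$ on all small circles centered at $0$ in a plane containing $u_1$ and $u_2$. Thus $u_1$ and $u_2$ are joined by a path in $\{J<0\}$. If they were the only critical points in $\{J<0\}$, they would be strict local minimizers. The mountain pass theorem would then provide a critical value in $(\max_iJ(u_i),0)$, a contradiction.
\end{proof}

\section{Some preliminaries on the weights}

From now on $N\ge2$. We write $d_S(x)=\dist(x,S)$. The Green function of $-\Delta$ in $\Omega$ is denoted by $G$, and the associated integral operator by $\G$.

\subsection{The choice of two poles}

Fix two different points $y_+,y_-\in\Omega$. By Hopf's lemma and Sard's theorem, there is a small regular value $\theta\in(0,1)$ of $G(\cdot,y_+)/G(\cdot,y_-)$ such that the normal derivative of
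$$\varphi_0:=G(\cdot,y_+)-\theta G(\cdot,y_-)$$
vanishes nowhere on $\partial\Omega$. Then $|\varphi_0|+|\nabla\varphi_0|>0$ in $\bar\Omega\setminus\{y_+,y_-\}$. Since $G$ blows up on the diagonal, we can choose $m_0>0$ and disjoint closed balls $U_\pm\subset\Omega$, centered at $y_\pm$, such that
\begin{equation}\label{3.1}
G<m_0\ \text{ in }U_+\times U_-,\qquad G>\frac{2m_0}{\theta}\ \text{ in }(U_+\times U_+)\cup(U_-\times U_-).
\end{equation}

\subsection{The humps}

A \emph{unit cell} is a translate of $\Sigma_0=\{0\}^2\times[0,1]^{N-2}$, which is a point if $N=2$. Given $\ell_0>0$, put $\ell_j=3^{-j}\ell_0$, $z_+=0$ and $z_-=(\frac12,\frac12,0,\dots,0)$. The \emph{cells of order $j$ and sign $\pm$} are the sets
$$\ell_j(n+z_\pm+\Sigma_0),\qquad n\in\mathbb Z^N.$$
Each cube $\ell_j(n+[0,1]^N)$ contains a cell of order $j$ of each sign. Every cell of order $j$ is a union of cells of order $j+1$ of the same sign. Two cells of opposite signs and orders at most $j$ are at distance at least $\ell_j/2$.

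Let $S_{0,\pm}$ be a cell of order $0$ and sign $\pm$ lying in a cube of order $0$ that contains $y_\pm$. We fix $\ell_0$ so small that:
\begin{itemize}
\item[(a)] the $2\ell_0$-neighborhood of $S_{0,\pm}$ is contained in $U_\pm$;
\item[(b)] for all probability measures $\mu_\pm$ supported in the $\ell_0$-neighborhood of $S_{0,\pm}$, the function $\phi=\G(\mu_+-\theta\mu_-)$ satisfies $|\phi|+|\nabla\phi|>0$ in $\bar\Omega\setminus(U_+\cup U_-)$.
\end{itemize}
Condition (b) can be achieved because $\phi\to\varphi_0$ in $C^1$ on the closure of that set as $\ell_0\to0$. For $j\ge1$, let $S_{j,\pm}$ be the union of all cells of order $j$ and sign $\pm$ at distance at least $2\ell_j$ from $\R^N\setminus\Omega$. Then $S_{j,\pm}\subset S_{j+1,\pm}$ for all $j\ge0$.

\begin{lemma}\label{le3.1}
There are $L\ge1$ and $c_0\in(0,1]$ such that, for every $j\ge0$ and either sign, each $x\in\Omega$ can be joined to $S_{j,\pm}$ by a path in $\Omega$ of length at most $L\ell_j$ along which $d_{\partial\Omega}\ge c_0\min\{\ell_j,d_{\partial\Omega}(x)\}$.
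\end{lemma}

\begin{proof}
There is $\delta_0>0$ such that $d_{\partial\Omega}$ increases with unit speed along the inner normals until it reaches $\delta_0$. Suppose $j\ge1$ and $(2+2\sqrt N)\ell_j\le\delta_0$. Move along the normal, if necessary, until $d_{\partial\Omega}\ge(2+2\sqrt N)\ell_j$. Then go straight to the cell in a cube of order $j$ containing the new point. For the finitely many remaining values of $j$, move to the compact set $\{d_{\partial\Omega}\ge\delta_0\}$. Its points are joined to $S_{0,\pm}$ by paths of bounded length in a fixed compact subset of $\Omega$.
\end{proof}

Let $\kappa$ and $\rho$ be small positive numbers, to be chosen in this order. The \emph{humps of order $j$} are functions $b_{j,\pm}\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{3.2}
0\le b_{j,\pm}\le\frac{\kappa}{(\rho\ell_j)^2},\qquad
b_{j,\pm}=\begin{cases}\kappa(\rho\ell_j)^{-2}&\text{if }d_{S_{j,\pm}}\le\rho\ell_j,\\ 0&\text{if }d_{S_{j,\pm}}\ge2\rho\ell_j.\end{cases}
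\end{equation}
We take $b_{0,-}$ to be a translate of $b_{0,+}$, so that they have the same integral. If $i\le j$ is the largest index with $b_{i,\pm}(x)\neq0$, then $d_{S_{j,\pm}}(x)\le2\rho\ell_i$. Summing a geometric series, we obtain
\begin{equation}\label{3.3}
B_{j,\pm}:=3\sum_{i=0}^jb_{i,\pm}\le\min\Big\{\frac{14\kappa}{d_{S_{j,\pm}}^2},\ \frac{4\kappa}{(\rho\ell_j)^2}\Big\}.
\end{equation}

\subsection{The effect of a single hump}

Put $r=1/100$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ in $[0,r/2]$ and $\chi=0$ in $[r,\infty)$, and set
$$K(x)=\frac1{|\mathbb S^{N-1}|}\int_{|x|}^\infty\chi(t)\,t^{1-N}\,dt .$$
Then $K\ge0$ is integrable and supported in $\bar B_r$. It does not exceed the Green function of $B_r$ with pole at $0$. Moreover, $-\Delta K$ is the Dirac mass at $0$ minus a smooth function $k$ supported in $\bar B_r$. In the next two lemmas, $\Sigma$ is a unit cell, $0<\rho<r$, and $c,C>0$ depend only on $N$.

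\begin{lemma}\label{le3.2}
Let $\mu=\rho^{-2}{\bf 1}_{\{d_\Sigma\le\rho\}}$ and $\psi=K*\mu$. Then
$$\int\mu+\int\psi+\|k*\mu\|_\infty\le C,\qquad \psi(x)\ge c\log\frac{r}{4(\rho+d_\Sigma(x))}.$$
\end{lemma}

\begin{proof}
The first estimate follows from $|\{d_\Sigma\le\rho\}|\le C\rho^2$. Let $y\in\Sigma$ be closest to $x$, and let $2(\rho+d_\Sigma(x))\le t\le r/2$. The ball $B_t(x)$ contains all the points $\tilde y+\xi$ with $\tilde y\in\Sigma\cap B_{t/2}(y)$, $\xi\in\R^2\times\{0\}$ and $|\xi|\le\rho$. Hence $\int_{B_t(x)}\mu\ge ct^{N-2}$. It remains to insert this in
$$\psi(x)=\frac1{|\mathbb S^{N-1}|}\int_0^\infty\chi(t)\,t^{1-N}\Big(\int_{B_t(x)}\mu\Big)dt .\qedhere$$
\end{proof}

\begin{lemma}\label{le3.3}
For every $\kappa>0$, the following holds if $\rho$ is sufficiently small. Let $y\in\Sigma$ and $E\ge0$, and let $\alpha\ge0$ be bounded, with $\alpha\ge\kappa/(9\rho^2)$ in $\{d_\Sigma\le\rho\}$. Then no $v\in W^{2,p}(B_r(y))$, $p>N$, satisfies
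$$v>E\quad\text{and}\quad-\Delta v\ge\alpha v-E\qquad\text{in }B_r(y).$$
\end{lemma}

\begin{proof}
Otherwise, $\tilde v=v+E(r^2-|x-y|^2)/(2N)$ satisfies $0<\tilde v\le2v$ and $-\Delta\tilde v\ge\frac12\alpha\tilde v$. Multiplying by $\zeta^2/\tilde v$ and integrating by parts gives
$$\frac12\int\alpha\zeta^2\le\int|\nabla\zeta|^2$$
for every Lipschitz function $\zeta$ with compact support in $B_r(y)$. Writing $x'=(x_1,x_2)$, take
$$\zeta(x)=\chi(2|x-y|)\min\Big\{1,\frac{\log|x'-y'|}{\log\rho}\Big\}.$$
The left-hand side is at least $c\kappa$, while the right-hand side is at most $C/\log(1/\rho)$. This is impossible for small $\rho$.
\end{proof}

\section{The frozen problems with many humps}

For $j\ge0$ put $j'=\max\{j-1,0\}$. A pair of measurable weights $(\alpha,\beta)$ is said to be \emph{admissible of order $j$} if either
\begin{equation}\label{4.1}
b_{j,+}\le\alpha\le B_{j,+}\qquad\text{and}\qquad b_{j',-}\le\beta\le B_{j+1,-},
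\end{equation}
or
\begin{equation}\label{4.2}
b_{j,-}\le\beta\le B_{j,-}\qquad\text{and}\qquad b_{j',+}\le\alpha\le B_{j+1,+}.
\end{equation}
In \eqref{4.1} the positive sign is at rest, while the finest negative humps may be switched on to any extent. In \eqref{4.2} the roles are reversed. The main result of this section is the following.

\begin{proposition}\label{pr4.1}
There are $\kappa,\rho_0>0$ such that, for every $\rho\in(0,\rho_0]$, one can find $C_*>0$ with the following property. If $j\ge0$, $(\alpha,\beta)$ is admissible of order $j$, $e\in L^\infty(\Omega)$, and $u\in H^1_0(\Omega)$ solves
\begin{equation}\label{4.3}
-\Delta u=\alpha u^+-\beta u^-+e,
\end{equation}
then
$$\|u\|_\infty\le C_*\,\ell_j^2\,\|e\|_\infty .$$
\end{proposition}

The proof rests on three lemmas. We assume \eqref{4.1}; the case \eqref{4.2} is identical after replacing $u$ by $-u$. Rescale by $\ell_j$, so that \eqref{4.3} holds in $D=\Omega/\ell_j$, with $\alpha,\beta,e$ multiplied by $\ell_j^2$. We keep the same letters, and denote by $S$, $S'\subset S''$ the rescaled copies of $S_{j,+}$, $S_{j',-}$, $S_{j+1,-}$. The sets $S$ and $S'$ are unions of unit cells at distance at least $2$ from $\partial D$, and $\dist(S,S'')\ge1/6$. Suppose $\kappa\le10^{-4}$. Then \eqref{3.2} and \eqref{3.3} give
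\begin{gather}
\alpha\ge\frac{\kappa}{9\rho^2}\ \text{ in }\{d_S\le\rho\},\qquad
\beta\ge\frac{\kappa}{9\rho^2}\ \text{ in }\{d_{S'}\le\rho\},\label{4.4}\\
\alpha\le14\kappa\,d_S^{-2},\qquad 0\le\alpha,\beta\le\rho^{-2},\label{4.5}\\
\beta\le1\ \text{ in }\{d_S\le8r\},\qquad\alpha\le1\ \text{ in }\{d_{S'}\le8r\}.\label{4.6}
\end{gather}
Extend $u$ by zero outside $D$, and set
$$|||g|||=\sup_{x\in\R^N}\int_{B_1(x)}|g|,\qquad\nu=\alpha u^+,\qquad E=\|e\|_\infty,\qquad X=|||\nu|||+E .$$
We take $\rho$ so small that Lemma \ref{le3.3} applies. Using it for $u$ and for $-u$, we find that
\begin{equation}\label{4.7}
\inf_{B_r(y)}u\le E\quad\text{if }y\in S,\qquad\qquad\sup_{B_r(y)}u\ge-E\quad\text{if }y\in S'.
\end{equation}

\emph{In Lemmas \ref{le4.1}--\ref{le4.3}, the constants $c,C,C_t$ do not depend on $j$, $\kappa$, $\rho$, $\alpha$, $\beta$, $e$ or $u$.} We use Kato's inequality, together with the local maximum principle, the weak Harnack inequality and the Harnack inequality for equations with a bounded right-hand side \cite[Th. 8.17, 8.18]{GT}. We also use the mean value inequality
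\begin{equation}\label{4.8}
\frac1{|B_t|}\int_{B_t(x)}\big(v(x)-v\big)\le Mt^2\qquad\text{if $v$ is continuous, $M\ge0$ and }\Delta v\ge-M\text{ in }\R^N.
\end{equation}

Let $P=K*\nu\ge0$ and $z=u-P$. Then $|||P|||\le CX$ and
\begin{equation}\label{4.9}
\Delta z=\beta u^--e-k*\nu\ge-CX\ \text{ in }D,\qquad z\le0\ \text{ on }\partial D.
\end{equation}
Put $m=\max_{\bar D}z^+$ and $w=m-z=m+P-u$. Then
\begin{equation}\label{4.10}
w\ge u^-\ge0\qquad\text{and}\qquad-\Delta w\ge-CX\qquad\text{in }D.
\end{equation}

\begin{lemma}\label{le4.1}
One has $m\le CX$. Consequently, $|||u^+|||\le CX$.
\end{lemma}

\begin{proof}
We may assume that $m=z(x_0)>0$ for some $x_0\in D$. By Lemma \ref{le3.1}, there is $y\in S$ with $|y-x_0|\le L$. In $B_{8r}(y)$, \eqref{4.6}, \eqref{4.9} and \eqref{4.10} give $|\Delta w|\le w+CX$. By \eqref{4.7}, $\sup_{B_r(y)}w\ge m-X$. Thus Harnack's inequality yields
$$m-z^+=\min\{w,m\}\ge cm-CX\qquad\text{in }B_r(y).$$
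On the other hand, by \eqref{4.9}, the extension of $z^+$ by zero satisfies $\Delta z^+\ge-CX$ in $\R^N$. Since $m-z^+\ge0$, applying \eqref{4.8} in $B_{L+1}(x_0)$ gives $\int_{B_r(y)}(m-z^+)\le CX$. Hence $m\le CX$. The second assertion follows from $u^+\le P+m$.
\end{proof}

\begin{lemma}\label{le4.2}
If $0<t\le1$, $x\in D$ and $d_{\partial D}(x)\ge2t$, then $\int_{B_t(x)}u^-\le C_tX$. Moreover, $u^-\le CX$ in $\{d_S\le2r\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{le3.1}, $x$ is joined to some $y\in S'$ by a path of length at most $3L$ along which $d_{\partial D}\ge c_0t$. In $B_{8r}(y)$ we have $-\Delta u^+\le u^++E$, by \eqref{4.6}. The local maximum principle and Lemma \ref{le4.1} imply that $\nu\le u^+\le CX$ in $B_{2r}(y)$. Therefore $P\le CX$ in $B_r(y)$, and \eqref{4.7} gives
$$\inf_{B_r(y)}w\le m+CX+E\le CX.$$
By \eqref{4.10}, we may apply the weak Harnack inequality to $w$ along a chain of balls covering the path. The number and radii of these balls are controlled by $t$, $L$ and $c_0$. We obtain $\int_{B_t(x)}w\le C_tX$, which proves the first assertion.

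If $x\in S$, the first assertion holds with $t=1$, and $-\Delta u^-\le u^-+E$ in $B_{8r}(x)$. The local maximum principle then gives the second one.
\end{proof}

\begin{lemma}\label{le4.3}
If $\rho$ is sufficiently small in terms of $\kappa$, then, for every $\delta\in[\rho,r/8)$,
\begin{equation}\label{4.11}
|||\nu|||\le C\Big(\frac1{\log(r/(8\delta))}+\frac{\kappa}{\delta^2}\Big)X .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be one of the unit cells of $S$, and let $\mu,\psi$ be as in Lemma \ref{le3.2}. Both $\psi$ and $k*\mu$ are supported in $\{d_\Sigma\le2r\}\subset D$. Testing \eqref{4.3} with $\psi$ gives
$$\int\nu\psi=\int u\mu-\int u\,(k*\mu)+\int\beta u^-\psi-\int e\psi\le\int u^+\mu+CX,$$
where we have used \eqref{4.6} and Lemmas \ref{le3.2}, \ref{le4.1} and \ref{le4.2}. On the support of $\mu$ we have $\psi\ge c\log(r/(8\rho))\ge18/\kappa$ for small $\rho$. By \eqref{4.4}, this implies $\mu\le\frac12\alpha\psi$. Thus $\int u^+\mu\le\frac12\int\nu\psi$, and so $\int\nu\psi\le CX$. The lower bound for $\psi$ now yields
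$$\int_{\{d_\Sigma\le\delta\}}\nu\le\frac{CX}{\log(r/(8\delta))}.$$
A unit ball meets only a bounded number of the sets $\{d_\Sigma\le\delta\}$. Outside all of them, $\nu\le14\kappa\delta^{-2}u^+$, by \eqref{4.5}. Lemma \ref{le4.1} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr4.1}]
Choose first $\delta$, and then $\kappa$, so that the right-hand side of \eqref{4.11} is at most $X/2$. Then choose $\rho_0\le\delta$ so small that the preceding lemmas apply for $\rho\le\rho_0$. It follows that $X\le2E$.

Let $A=\|u\|_\infty=|u(x_0)|$. We may assume $A>E$. By \eqref{4.5} and Kato's inequality, $\Delta|u|\ge-2\rho^{-2}A$ in $\R^N$. Fix $t\in(0,1]$ with $t\le\delta_0/\ell_0$ and $2\cdot4^N\rho^{-2}t^2\le1/2$. Moving along the inner normal if necessary, we find a ball $B_{t/4}(x)\subset B_t(x_0)$ with $d_{\partial D}(x)\ge t/2$. As $A-|u|\ge0$, \eqref{4.8} gives
$$\frac1{|B_{t/4}|}\int_{B_{t/4}(x)}(A-|u|)\le2\cdot4^N\rho^{-2}t^2A\le\frac A2 .$$
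By Lemmas \ref{le4.1} and \ref{le4.2}, $\int_{B_{t/4}(x)}|u|\le C_tX$. Therefore $A\le C_*E$, with $C_*$ depending on $\rho$ but not on $j$. Undoing the rescaling concludes the proof.
\end{proof}

\section{The frozen problems with two humps}

This section describes how the humps of order $0$ are switched on. We keep the $\kappa$ of Proposition \ref{pr4.1} and define
$$\varphi=\G(b_{0,+}-\theta b_{0,-})\in C^\infty(\bar\Omega).$$
Since $b_{0,+}$ and $b_{0,-}$ have the same integral, \eqref{3.1} shows that
$$\pm\varphi\ge\frac\theta2\,\G b_{0,\pm}>0\qquad\text{in }U_\pm .$$
Together with condition (b) of Section 3.2, this gives
\begin{equation}\label{5.1}
|\varphi|+|\nabla\varphi|>0\qquad\text{in }\bar\Omega .
\end{equation}
For $x$ in the support of $b_{0,\pm}$ we have $G(x,y)\ge\ell_0^{2-N}K((x-y)/\ell_0)$. Hence Lemma \ref{le3.2} yields $\G b_{0,\pm}(x)\ge c\kappa\log(r/(12\rho))$. We now fix $\rho\le\rho_0$, once and for all, so small that $|\varphi|\ge1$ on the supports of $b_{0,\pm}$. Put
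$$\omega_+=\frac{b_{0,+}}{|\varphi|},\qquad\omega_-=\frac{\theta b_{0,-}}{|\varphi|},\qquad\omega=\omega_++\omega_- .$$
These functions are smooth, $0\le\omega_\pm\le b_{0,\pm}$, and $-\Delta\varphi=\omega\varphi$.

\begin{lemma}\label{le5.1}
The Dirichlet eigenvalues of $-\Delta v=\lambda\omega v$, counted with multiplicity, satisfy $\lambda_1<\lambda_2=1<\lambda_3$.
\end{lemma}

\begin{proof}
The numbers $1/\lambda_n$ are the eigenvalues of the compact self-adjoint operator $T=\omega^{1/2}\G\,\omega^{1/2}$ in $L^2(\{\omega>0\})$. The function $\xi=\omega^{1/2}\varphi$ satisfies $T\xi=\xi$. As $\xi$ changes sign, $\lambda_1<1$. It remains to prove $\lambda_3>1$.

Let $g=1$ in $U_+$ and $g=1/\theta$ in $U_-$, and let $T'$ be the operator with kernel
$$\omega^{1/2}(x)\big[G(x,y)-\theta m_0\,g(x)g(y)\big]\omega^{1/2}(y).$$
Since $\int g\omega\varphi=\int b_{0,+}-\int b_{0,-}=0$, we also have $T'\xi=\xi$. By \eqref{3.1}, the bracket is positive if $x$ and $y$ lie in the same ball $U_\pm$, and negative otherwise. Thus, after conjugation by $\sgn\varphi$, the operator $T'$ has a positive kernel and the positive eigenfunction $|\xi|$. By the Perron--Frobenius theorem, $1$ is the largest eigenvalue of $T'$, and it is simple. Since $T-T'$ has rank one, the min-max principle shows that the third eigenvalue of $T$ is less than $1$.
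\end{proof}

\begin{proposition}\label{pr5.1}
Let $\alpha,\beta\ge0$ be bounded and supported in $U_+$ and $U_-$, respectively. Let $v\in H^1_0(\Omega)$ be a nodal solution of \eqref{1.5}. Then:
\begin{itemize}
\item[\rm(i)] there is no $s<1$ such that $\alpha\le s\omega_+$ and $\beta\le s\omega_-$;
\item[\rm(ii)] if $\alpha\ge\omega_+$ and $\beta\ge\omega_-$, then $\alpha=\omega_+$, $\beta=\omega_-$, and $v$ is a positive multiple of $\varphi$.
\end{itemize}
\end{proposition}

\begin{proof}
If such an $s$ existed, testing with $v^\pm$ would give $\int|\nabla v^\pm|^2\le s\int\omega(v^\pm)^2$. The same inequality would hold on the plane spanned by $v^+$ and $v^-$. So $\lambda_2\le s<1$, contradicting Lemma \ref{le5.1}.

In case (ii), test with $\varphi$. Since $\pm\varphi>0$ in $U_\pm$, we find that
$$\int_\Omega\Big[(\alpha-\omega_+)v^++\omega_+v^-+(\beta-\omega_-)v^-+\omega_-v^+\Big]|\varphi|=0 .$$
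The four terms are nonnegative and supported in $U_+\cup U_-$, so they all vanish. Hence $-\Delta v=\omega v$, and $v=t\varphi$ by Lemma \ref{le5.1}. From $\omega_+v^-=0$ we get $t>0$. The first and third terms then give $\alpha=\omega_+$ and $\beta=\omega_-$.
\end{proof}

\section{Linking the frozen problems}

\subsection{The nonlinearity}

Let $\Theta$ and $\Theta_0$ be smooth nondecreasing functions on $[0,\infty)$ such that
$$\Theta=0\text{ in }[0,1],\quad\Theta=1\text{ in }[\tfrac32,\infty),\qquad
\Theta_0(s)=s\text{ in }[0,\tfrac32],\quad\Theta_0=2\text{ in }[3,\infty).$$
We use the alternating switching times $s_{j,+}=2\cdot9^j$ and $s_{j,-}=6\cdot9^j$, and define
$$a_\pm(x,s)=\Theta_0(s)\,\omega_\pm(x)+\sum_{j\ge0}\Theta\Big(\frac{s}{s_{j,\pm}}\Big)b_{j,\pm}(x),\qquad s>0 .$$
The sum is locally finite, and \eqref{3.2} gives
\begin{equation}\label{6.1}
0\le a_\pm\le Cs,\qquad0\le\partial_sa_\pm\le C .
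\end{equation}
From here on, constants may depend on $\kappa$ and $\rho$, which have been fixed, but not on the small parameter $\e=1-q$. We set $f(x,0)=0$ and
\begin{equation}\label{6.2}
f(x,u)=f_\e(x,u):=\sqrt\e\,|u|^{q-1}u+a_\pm\big(x,|u|^{-\e}\big)\,u\qquad\text{if }\pm u>0 .
\end{equation}
By \eqref{6.1}, $\sqrt\e\,|u|^q\le f(x,u)\sgn u\le C|u|^q$, so \eqref{1.2} holds. Moreover, with $s=|u|^{-\e}$,
$$\partial_uf=\frac fu-\e s\big(\sqrt\e+\partial_sa_\pm\big),\qquad\sqrt\e\,s\le\frac fu\le Cs .$$
Hence $(\sqrt\e-C\e)s\le\partial_uf\le(1-\e^{3/2}/C)f/u$, and \eqref{1.3} holds for small $\e$.

\subsection{The case of small amplitudes}

The following lemma expresses the compatibility between consecutive regimes.

\begin{lemma}\label{le6.1}
For every $\sigma\ge9$ there is $j\ge0$, with $\sigma\ell_j^2\le27\ell_0^2$, such that the pair $\big(a_+(x,s(x)),a_-(x,s(x))\big)$ is admissible of order $j$ for every measurable $s:\Omega\to[\sigma,2\sigma]$.
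\end{lemma}

\begin{proof}
Recall that $\Theta_0\,\omega_\pm\le2b_{0,\pm}$. Suppose $9^{j+1}\le\sigma\le3\cdot9^{j+1}$ with $j\ge0$. Then $\frac32s_{j,-}\le s\le s_{j+1,-}$ and $s_{j,+}\cdot\frac32\le s\le s_{j+2,+}$, so \eqref{4.2} holds. Suppose $3\cdot9^j\le\sigma\le9^{j+1}$ with $j\ge1$. Then $\frac32s_{j,+}\le s\le s_{j+1,+}$ and $\frac32s_{j-1,-}\le s\le s_{j+1,-}$, so \eqref{4.1} holds. These intervals cover $[9,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $A_0=9^{-1/\e}$. Suppose $0<A=\|u\|_\infty\le A_0$, and let
$$\sigma=A^{-\e}\ge9,\qquad s(x)=\min\{|u(x)|^{-\e},2\sigma\}\in[\sigma,2\sigma].$$
Then $u$ solves \eqref{4.3} with $\alpha=a_+(x,s(x))$, $\beta=a_-(x,s(x))$ and
$$e=h+f(x,u)-\alpha u^++\beta u^- .$$
Where $|u|\ge2^{-1/\e}A$, we have $|e-h|=\sqrt\e\,|u|^q\le\sqrt\e\,A^q$. Elsewhere, \eqref{6.1} gives $|e-h|\le C|u|^q\le C2^{-q/\e}A^q$. By Lemma \ref{le6.1} and Proposition \ref{pr4.1},
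$$A^q=\sigma A\le27\ell_0^2\,C_*\Big(\|h\|_\infty+\big(\sqrt\e+C2^{-q/\e}\big)A^q\Big).$$
For sufficiently small $\e$, the last term can be absorbed into the left-hand side.
\end{proof}

\subsection{The case of the remaining amplitudes}

Given a nontrivial solution $u$ of \eqref{1.1} with $f=f_\e$, put $\sigma=\|u\|_\infty^{-\e}$ and $v=u/\|u\|_\infty$. The pair $(\sigma,v)$ determines $u$, and
\begin{equation}\label{6.3}
-\Delta v=F_\e(x,v,\sigma),\qquad F_\e(x,v,\sigma):=\Big(\sqrt\e\,\sigma|v|^{-\e}+a_\pm\big(x,\sigma|v|^{-\e}\big)\Big)v\quad\text{if }\pm v>0,
\end{equation}
with $F_\e(x,0,\sigma)=0$. We write $\hat\varphi=\varphi/\|\varphi\|_\infty$.

\begin{lemma}\label{le6.2}
Let $\e_n\to0$, and let $u_n$ be a nodal solution for $\e=\e_n$. Then $\sigma_n\to1$ and $v_n\to\hat\varphi$ in $C^1(\bar\Omega)$.
\end{lemma}

\begin{proof}
Theorem \ref{th2} with $h=0$ gives $\sigma_n<9$. Since $|\Delta v_n|\le C\sigma_n$ and $\|v_n\|_\infty=1$, the sequence $\sigma_n$ is bounded away from $0$. Thus every subsequence has a further one along which $\sigma_n\to\sigma\in(0,9]$ and $v_n\to v$ in $C^1(\bar\Omega)$. By dominated convergence,
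$$-\Delta v=a_+(x,\sigma)v^+-a_-(x,\sigma)v^-,\qquad\|v\|_\infty=1 .$$
If $v\ge0$, then $v$ is superharmonic. Hence it is positive in $\Omega$, with nonzero normal derivative on $\partial\Omega$. This would force $v_n>0$ for large $n$. The case $v\le0$ is excluded in the same way, so $v$ is nodal.

As $\sigma\le9$, the weight $a_\pm(\cdot,\sigma)$ is supported in $U_\pm$. It equals $\sigma\omega_\pm$ if $\sigma\le1$. If $\sigma>1$, it is at least $\Theta_0(\sigma)\omega_\pm$, with $\Theta_0(\sigma)>1$. Proposition \ref{pr5.1} therefore gives $\sigma=1$ and $v=\hat\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{pr2.1}, it suffices to show that there is at most one nodal solution when $\e$ is small. Otherwise, there are $\e_n\to0$ and two different nodal solutions for each $n$, represented by $(\sigma_n,v_n)$ and $(\tilde\sigma_n,\tilde v_n)$. Both pairs converge to $(1,\hat\varphi)$, by Lemma \ref{le6.2}. Put
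$$d_n=\|v_n-\tilde v_n\|_\infty+|\sigma_n-\tilde\sigma_n|>0,\qquad z_n=\frac{v_n-\tilde v_n}{d_n},\qquad\tau_n=\frac{\sigma_n-\tilde\sigma_n}{d_n}.$$
Subtracting the equations \eqref{6.3}, we obtain
\begin{equation}\label{6.4}
-\Delta z_n=V_nz_n+\tau_nW_n,
\end{equation}
where
$$V_n=\int_0^1\partial_vF_{\e_n}\big(x,tv_n+(1-t)\tilde v_n,\sigma_n\big)dt,\qquad
W_n=\int_0^1\partial_\sigma F_{\e_n}\big(x,\tilde v_n,t\sigma_n+(1-t)\tilde\sigma_n\big)dt .$$
By \eqref{6.1}, $|\partial_vF_\e|\le C|v|^{-\e}$ and $|\partial_\sigma F_\e|\le C|v|^q$ for $\sigma\le2$. Consequently,
$$|V_n|\le C|v_n|^{-\e_n},\qquad|W_n|\le C .$$

By \eqref{5.1} and the convergence in $C^1(\bar\Omega)$, we can cover $\bar\Omega$ by finitely many coordinate boxes in each of which, for large $n$, either $|v_n|$ or the modulus of one partial derivative of $v_n$ is bounded below. Thus $|\{|v_n|\le t\}|\le Ct$ for all $t>0$. It follows that, for any fixed $p>N$, the functions $V_n$ are bounded in $L^p(\Omega)$ for large $n$.

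The set $\{\varphi=0\}$ has measure zero. Outside it,
$$V_n\to a_{\sgn\varphi}(x,1)=\omega,\qquad W_n\to\partial_sa_{\sgn\varphi}(x,1)\,\hat\varphi=\omega\hat\varphi .$$
By \eqref{6.4}, $z_n$ is bounded in $W^{2,p}(\Omega)$. Along a subsequence, $z_n\to z$ in $C^1(\bar\Omega)$ and $\tau_n\to\tau$, where
$$-\Delta z=\omega z+\tau\omega\hat\varphi,\qquad z|_{\partial\Omega}=0,\qquad\|z\|_\infty+|\tau|=1 .$$
Testing with $\hat\varphi$ gives $\tau=0$. By Lemma \ref{le5.1}, $z=t\hat\varphi$ with $t=\pm1$.

At a point $x_n$ where $|v_n(x_n)|=1$ we have $v_n(x_n)z_n(x_n)\ge0$, because $|\tilde v_n|\le1$. Passing to the limit yields $t\ge0$. At a point where $|\tilde v_n|=1$ we have $\tilde v_nz_n\le0$, which yields $t\le0$. This contradiction proves the theorem.
\end{proof}

\section{Two applications}

Taking $h=g(x,u)$ in Theorem \ref{th2} gives at once the following result.

\begin{corollary}\label{co7.1}
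Let $f$ be as in Theorem \ref{th1}. Let $g$ be a Carath\'eodory function with $g(x,u)=o(|u|^q)$ as $u\to0$, uniformly in $x$. Then there is $A_1>0$ such that
$$-\Delta u=f(x,u)+g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
has no solution with $0<\|u\|_\infty\le A_1$.
\end{corollary}

For $g=\lambda u$, zero is thus an isolated solution for every $\lambda\in\R$, in contrast with \eqref{1.4}. For $g=|u|^{p-1}u$ with $p>1$, we get a concave--convex problem which lacks the sequence of small solutions known in the odd case \cite{ABC,Wa01}.

The second application concerns the Fu\v c\'{\i}k spectrum with weights. An increasing path of weights for a linear problem must meet infinitely many eigenvalues if it tends uniformly to infinity. For \eqref{1.5} this is false.

\begin{corollary}\label{co7.2}
There is $\eta>0$ such that, for every $s\ge9$, the problem
$$-\Delta v=\big(\eta s+a_+(x,s)\big)v^+-\big(\eta s+a_-(x,s)\big)v^-\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,$$
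has only the zero solution. Both weights are smooth and increasing in $s$, and tend uniformly to infinity as $s\to\infty$.
\end{corollary}

\begin{proof}
Lemma \ref{le6.1} and Proposition \ref{pr4.1}, with $e=\eta sv$, give $\|v\|_\infty\le27\ell_0^2C_*\eta\|v\|_\infty$. It suffices to take $\eta<(27\ell_0^2C_*)^{-1}$.
\end{proof}

\begin{remark}
The assumption $N\ge2$ enters through the logarithm in Lemma \ref{le3.2}. It makes the source carried by a hump small, although the hump still imposes the sign restriction \eqref{4.7}. On an interval the Green function is bounded, and no hump can have both properties.
\end{remark}

\begin{remark}
The construction needs $q$ close to $1$, and the function \eqref{6.2} depends on $x$ at finer and finer scales as $u\to0$. Our results do not decide whether \eqref{1.1} always has infinitely many solutions when $f$ is independent of $x$.
\end{remark}

\end{document}
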